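# Bound State Boundary S-matrices of the Simply-Laced Affine Toda Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the boundary S-matrices of all solitons and all breathers of the affine Toda model with imaginary coupling, for every simply-laced Lie algebra. Ghoshal's formula for the sine-Gordon breathers is the case of rank one.

## 1. Introduction

Ghoshal [1] found the reflection amplitudes of the sine-Gordon breathers by applying the boundary bootstrap [2,3] to the soliton reflection matrix of [2]. The excited boundary states of that model were later worked out in [4]. Sine-Gordon is the $A_1$ member of the family of affine Toda models, all of which admit integrable boundaries [5].

At higher rank the passage from solitons to breathers has, to our knowledge, been made only in type $A$. Gandenberger [6] treated $A_2$. Delius and Gandenberger [7] treated $A_r$, starting from the diagonal reflection matrix of the vector solitons. Non-diagonal matrices are known for the vector solitons of $A_r$ and $D_r$ [6,8], and Appel and Vlaar [9] constructed the matrix part for every multiplet. The breather amplitudes, however, depend on the scalar factors. These are formal series in [9], and the meromorphic abelian K-matrices of [10] need $|q|\ne1$, whereas the field theory has $|q|=1$. In types $D$ and $E$, particle amplitudes at real coupling have been conjectured [11] or obtained from the diagonal bootstrap alone [12], without solitons.

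Here we carry out the whole calculation uniformly for $A_r$, $D_r$, $E_6$, $E_7$ and $E_8$. We find the scalar factors of all soliton multiplets, for diagonal and non-diagonal reflection, and prove unitarity, cross-unitarity and every soliton fusion equation. We then obtain the amplitudes of all breathers as finite products, eqs. (4.2)–(4.4). The main step reduces the matrix bootstrap to one scalar difference equation, whose source term is a Sklyanin determinant [13]. This equation is a non-diagonal counterpart of the "combined bootstrap equation" of [12].

As in [1], the results are exact solutions of the bootstrap equations for a boundary without degrees of freedom. We do not derive them from a Lagrangian.

## 2. Solitons and Boundary Charges

This section fixes the notation and collects the known results that we use.

Let the Lie algebra have rank $r$, Coxeter number $h$, incidence matrix $I$ and fundamental weights $\varpi_a$. We write $b\sim a$ for neighbouring nodes of the Dynkin diagram and $\bar a$ for the conjugate node. The index $i=0,\dots,r$ runs over the affine diagram. The bulk potential is proportional to $\sum_i n_ie^{i\beta\alpha_i\cdot\phi}$, with $\alpha_i^2=2$. Put
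$$\lambda=\frac{4\pi}{\beta^2}-1,\quad \tau=\frac\pi h,\quad \xi=\frac{\pi}{h\lambda},\quad q^y=e^{i\pi(\lambda+1)y},\quad z=e^{\pi\theta/\xi}.\tag{2.1}$$
We take $\lambda>0$ irrational. The shift $\theta\to\theta+i\tau$ multiplies $z$ by $-q$, and $\theta\to\theta+2i\xi$ leaves $z$ fixed.

The solitons of species $a$ span the fundamental module $V_a$ of the quantum loop algebra, with coproduct
$$\Delta E_i=E_i\otimes1+q^{H_i}\otimes E_i,\qquad \Delta F_i=F_i\otimes q^{-H_i}+1\otimes F_i .$$
The module $V(\theta)$ is $V$ with $E_0,F_0$ replaced by $zE_0,z^{-1}F_0$. The Lorentz covariant basis differs from this one by a diagonal conjugation, which does not affect our results. Twisting by the involution $\omega:(E_i,F_i,H_i)\mapsto-(F_i,E_i,H_i)$ gives $V(\theta)^\omega=V^\omega(-\theta)$ and reverses tensor products.

The *top element* of an operator is its diagonal element on the highest weight vector. A *chain* $X$ is a list of pairs $(a_j,\theta_j)$, and $V_X(\theta)=\bigotimes_jV_{a_j}(\theta+\theta_j)$. A chain is *integral* if all $\theta_j\in i\tau\mathbb Z$.

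On $V_a(\theta_1)\otimes V_b(\theta_2)$ the universal R-matrix $\mathcal R$ acts as $S^0_{ab}(\theta)\hat S_{ab}(\theta)$, with $\theta=\theta_2-\theta_1$. Here $\hat S_{ab}$ is rational in $z$, has top element 1, and obeys $\hat S_{ba}(-\theta)_{21}\hat S_{ab}(\theta)=1$. The scalar $S^0_{ab}=q^{(\varpi_a,\varpi_b)}+O(z)$ is a formal series.

With the standard relative normalization of the spectral parameters, the following facts hold.

**(F1)** [14,15] $V_a(\theta)^*\cong V_{\bar a}(\theta-i\pi)$. The only proper nonzero submodule of $V_a(\theta+i\tau)\otimes V_a(\theta-i\tau)$ is $\bigotimes_{b\sim a}V_b(\theta)$.

**(F2)** [15] Call two integral chains *equivalent* if, after the same solitons are added to both, they are connected by reorderings and by moves
$$(a,\theta_0+i\tau),(a,\theta_0-i\tau)\ \longleftrightarrow\ (b,\theta_0)_{b\sim a}.$$
If there is a nonzero homomorphism $V_X\to V_{X'}$, then $X$ and $X'$ are equivalent. This holds because every monomial of the $q$-character of $V_X$ is the highest one times inverse root monomials.

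**(F3)** [16] For a set $J$ of nodes, the *$J$-face* of $V_X$ is spanned by the weight vectors whose weights differ from the highest one only by roots $\alpha_j$, $j\in J$. Let $J=\{a,b\}$ with $b\sim a$. The face of $V_a$ has the basis $v_1$, $v_2=F_av_1$, $v_3=F_bv_2$. For $J=\{a\}$ omit $v_3$. On the face,
$$\hat S_{aa}=\sum_j e_{jj}\otimes e_{jj}+\frac{1-z}{q-z/q}\sum_{j\ne l}e_{jj}\otimes e_{ll}+\frac{q-1/q}{q-z/q}\sum_{j<l}\left(e_{lj}\otimes e_{jl}+z\,e_{jl}\otimes e_{lj}\right),\tag{2.2}$$
while $\hat S_{cc'}=1$ if $c$ or $c'$ lies outside $J$.

**(F4)** [17] $V_a$ is irreducible under the subalgebra generated by the $F_i$ and $q^{\pm H_i}$.

The simple module $V_a^\omega$ has highest weight $\varpi_{\bar a}$, so it equals $V_{\bar a}(\theta_a)$ for some $\theta_a$. Twisting (F1) by $\omega$ shows that $\theta_a$ is independent of $a$ modulo $2i\xi$. After a common shift of rapidities we may therefore assume $V_a^\omega\cong V_{\bar a}$.

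Next define
$$C(k)=2\cosh\tau k-I,\qquad G=C^{-1},\qquad Y_a=\sum_bG_{ab},\qquad g(k)=\frac{\sinh(\tau+\xi)k}{\sinh\xi k}.$$
For $k>0$ we have $G=\sum_{m\ge1}c(m)e^{-m\tau k}$, with integer matrices given by
$$c(0)=0,\qquad c(1)=1,\qquad c(m+1)=Ic(m)-c(m-1).$$
They obey [18]
$$c_{ab}(h-m)=c_{a\bar b}(m)=-c_{ab}(h+m).\tag{2.3}$$
Also $c_{aa}(2m)=0$, since the diagram is bipartite. Put
$$N_a(m)=\sum_bc_{ab}(m),\qquad \nu_a^\pm(m)=\tfrac12\big(N_a(m)+N_a(m+1)\pm c_{aa}(2m+1)\big).\tag{2.4}$$
The $\nu^\pm_a(m)$ are integers, as one sees from the diagonal of the Chebyshev identity $c(2m+1)=c(m+1)^2-c(m)^2$.

Scalar factors will be built from the meromorphic double sine function
$$\mathsf s(\theta)=\exp\left(-i\int_0^\infty\frac{dk}k\Big[\frac{\sin k\theta}{2\sinh\xi k\,\sinh\pi k}-\frac{\theta}{2\pi\xi k}\Big]\right).$$
For a finite sum $f(k)=\sum_jm_je^{\gamma_jk}/(4\sinh\xi k\sinh\pi k)$ with $m_j\in\mathbb Z$ and $\gamma_j\in\mathbb C$, set $\{f\}(\theta)=\prod_j\mathsf s(\theta-i\gamma_j)^{m_j}$. We call $f$ the *kernel*. The standard properties of $\mathsf s$ read
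$$\{e^{\gamma k}f\}(\theta)=\{f\}(\theta-i\gamma),\qquad \{f(k/2)\}(\theta)=\{f\}(2\theta),\qquad \{f(-k)\}(\theta)=\frac1{\{f\}(-\theta)},$$
$$\Big\{\frac1{2\sinh\xi k}\Big\}=2\cosh\frac{\pi\theta}{2\xi},\qquad \Big\{\frac1{2\sinh\pi k}\Big\}=2\cosh\frac\theta2.\tag{2.5}$$
In particular, if a kernel $P$ is an exponential polynomial, then $\{P\}=(-1)^{P(0)}$.

The bulk soliton S-matrix [19] is $S_{ab}\hat S_{ab}$, where
$$S_{ab}=\{gG_{ab}\}.\tag{2.6}$$
Its kernel is even, so $S_{ab}(\theta)S_{ba}(-\theta)=1$.

The boundary preserves the non-local charges [8]
$$Q_i=F_i-q^{-1}E_iq^{-H_i}+s_iq^{-H_i}.$$
The numbers $s_i$ must form a one-dimensional representation of the generalized $q$-Onsager algebra [20]. For $r=1$ they are arbitrary. For $r\ge2$,
$$\text{either all } s_i=0,\qquad\text{or all } s_i=\frac{\sigma_i}{q^{1/2}-q^{-1/2}},\quad\sigma_i=\pm1.\tag{2.7}$$

Evaluate the first factor of the tensor K-matrix of [9] in this representation. The result is an operator $\mathcal K=q^{-(\mu,\mu)/2}(1+\sum_{\nu>0}\Upsilon_\nu)$. Here $\mu$ is the weight operator, and $\Upsilon_\nu$ is a polynomial in the $E_i$ of affine weight $\nu$. It acts on every $V_X(\theta)$ as a formal series in $z$, commutes with all module homomorphisms, and satisfies
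$$\mathcal KQ_i=\omega(Q_i)\mathcal K,\qquad \Delta\mathcal K=(1\otimes\mathcal K)\,\mathcal R^\omega\,(\mathcal K\otimes1),\qquad \mathcal R^\omega=(\omega\otimes1)\mathcal R.\tag{2.8}$$
On $V_a(\theta)$ we write $\mathcal K=\kappa^0_a\hat K_a$, where $\hat K_a$ has top element 1.

## 3. Soliton Boundary S-matrix

We look for meromorphic maps $K_a(\theta):V_a(\theta)\to V_a(\theta)^\omega\cong V_{\bar a}(-\theta)$, regarded as matrices on the space $V_a$. The reflection $K_X$ of a chain is built as in (2.8), from the $K_a$ and the bulk S-matrix. There are four requirements.

1. *Conservation of charges:* $K_aQ_i=\omega(Q_i)K_a$.
2. *Boundary Yang-Baxter equation:* the intertwiner that exchanges two solitons carries $K_{(a,\theta_1)(b,\theta_2)}$ to $K_{(b,\theta_2)(a,\theta_1)}$.
3. *Boundary bootstrap:* $fK_X(\theta)=K_{X'}(\theta)f$ for every homomorphism $f:V_X\to V_{X'}$ of integral chains. This includes all soliton fusings. For $X$ empty and $X'=(a,i\pi),(\bar a,0)$ it is the cross-unitarity condition.
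4. *Boundary unitarity:* $K_{\bar a}(-\theta)K_a(\theta)=1$, with $K_{\bar a}$ transported to $V_a^\omega$.

**For every simply-laced algebra and all allowed $s_i$, the matrix $\hat K_a$ is rational in $z$, and conditions 1–4 are solved by**
$$K_a=\kappa_a\hat K_a,\qquad \kappa_a(\theta)=\{\psi_a\}(\theta-i\pi/2),\tag{3.1}$$
where
$$\psi_a(k)=\Big(g(\tfrac k2)\sinh\tfrac{\tau k}2-d(k)\Big)Y_a(k)-\tfrac12\,g(\tfrac k2)\,G_{aa}(\tfrac k2),$$
$$d(k)=\frac{\cosh y_1k+\cosh y_2k-1-\cosh\xi k}{\sinh\xi k}.\tag{3.2}$$
For $r\ge2$ the parameters are
$$(y_1,y_2)=\begin{cases}(0,\xi),& s_i=0,\\ (0,\tau+\xi),& s_i\ne0,\ \varepsilon=+1,\\ (\tau,\xi),& s_i\ne0,\ \varepsilon=-1.\end{cases}\tag{3.3}$$
The sign $\varepsilon$ is defined in Step 3 below, and it is reversed with $\sigma_0$. For $r=1$ the $y_j$ are free parameters, related to $s_0,s_1$ by (3.12).

The general solution is $f_aK_a$, where the CDD factors obey
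$$f_a(\theta+i\tau)f_a(\theta-i\tau)=\prod_{b\sim a}f_b(\theta),\qquad f_a(\theta)f_{\bar a}(-\theta)=1.\tag{3.4}$$

Note that $\psi_a$ is an allowed kernel despite the factor $\frac12$. Indeed
$$\sinh\tfrac{\tau k}2\,Y_a(k)-\tfrac12G_{aa}(\tfrac k2)=\sum_{m\ge0}\big(\nu^-_a(m)-N_a(m)\big)e^{-(m+1/2)\tau k},$$
and the coefficients are integers of period $2h$.

**Step 1. The matrix part.** A Laurent series in $z$ that commutes with all $Q_i$ on $V_a(\theta)$ is a scalar. To see this, pass to the principal gradation, where $Q_i=z^{-1/h}F_i+O(1)$. The lowest coefficient of the series commutes with all $F_i$, and so does each of its weight components. A component of nonzero weight is nilpotent, so by (F4) its null space is all of $V_a$. The component of weight zero is a scalar by Schur's lemma. Subtract it and repeat.

Since $\mathcal K$ is invertible, condition 1 has a one-dimensional space of solutions. It is a linear system with coefficients rational in $z$. Hence $\hat K_a$ is rational, and every meromorphic solution is a scalar multiple of it.

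**Step 2. Compression to a face.** Define the *depth* of a weight as the number of simple roots outside $J$ by which it lies below the highest weight. Consider a matrix element of $\Delta\mathcal K$ in (2.8) between two vectors of the face. The second tensor factor enters $\mathcal R^\omega$ with depth zero, and the first leaves it with depth zero. Since $\mathcal R^\omega$ conserves the difference of the two weights, the other two depths sum to zero, so both vanish.

Thus the compression of $\Delta\mathcal K$ to the face is the product of the compressions of its three factors. The same holds for longer chains. Taking $J$ empty shows that top elements multiply.

By (F1), $V_a(\theta_1)^\omega\cong V_a(i\pi-\theta_1)^*$. The antipode in the first factor inverts $\mathcal R$. So on $V_a(\theta_1)\otimes V_b(\theta_2)$ the matrix $\mathcal R^\omega$ is the partial transpose of $\mathcal R^{-1}$ at rapidity $\theta_1+\theta_2-i\pi$. Its top element is $1/S^0_{ab}(\theta_1+\theta_2-i\pi)$.

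The pairing that defines the transpose obeys $\langle F_iv,v'\rangle=\langle v,q^{-H_i}E_iv'\rangle$, so $\langle v_j,v_j\rangle=q^{1-j}$. Inverting and transposing (2.2), we find for two solitons of species $a$ that $\mathcal R^\omega$ compresses to its top element times
$$T=\sum_je_{jj}\otimes e_{jj}+w_1\sum_{j\ne l}e_{jj}\otimes e_{ll}+w_2\sum_{j<l}\big(q^{j-l}e_{jl}\otimes e_{jl}+Zq^{l-j}e_{lj}\otimes e_{lj}\big),$$
$$w_1=\frac{q(1-Z)}{1-q^2Z},\qquad w_2=\frac{1-q^2}{1-q^2Z},\qquad Z=e^{\pi(\theta_1+\theta_2-i\pi)/\xi}.\tag{3.5}$$

The face of the submodule in (F1) is spanned by $\chi_{jl}=v_j\otimes v_l-q\,v_l\otimes v_j$ with $j<l$. Here $\chi_{12}$ is the highest weight vector, $\chi_{13}=F_b\chi_{12}$ and $\chi_{23}=F_a\chi_{13}$. Apply $(\Delta\otimes1)\mathcal R=\mathcal R_{13}\mathcal R_{23}$ to $\chi_{12}$ tensored with a highest weight vector. By (F3) this gives, for all $a,b$,
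$$S^0_{ab}(\theta+i\tau)S^0_{ab}(\theta-i\tau)=\Big(\frac{q+z}{1+qz}\Big)^{\delta_{ab}}\prod_{c\sim a}S^0_{cb}(\theta).\tag{3.6}$$

The coefficient of $z^n$ in $\log S^0$ is therefore proportional to $((-q)^n+(-q)^{-n}-I)^{-1}$. This inverse exists because $q$ is not a root of unity. Hence $S^0_{ab}=S^0_{ba}$. By (2.5), $\{g\}=(q+z)/(1+qz)$, so $S_{ab}$ also satisfies (3.6).

**Step 3. The corner of $\hat K_a$.** Take $J=\{a,b\}$ with $b\sim a$, or $J=\{a\}$ if $r=1$. Let $M(\zeta)$ be the compression of $\hat K_a$, written in the variable $\zeta=e^{\pi(\theta+i\tau-i\pi/2)/\xi}$. Then $M_{11}=1$, and $M(0)$ is upper triangular. Put $P_+=M_{12}$ and $P_-=M_{21}$.

The charges $Q_a,Q_b$ preserve the face and its weight complement. On the face,
$$Q_a=e_{21}-e_{12}+s_a\,\mathrm{diag}(q^{-1},q,1),\qquad Q_b=e_{32}-e_{23}+s_b\,\mathrm{diag}(1,q^{-1},q),$$
and $\omega$ replaces $q$ by $q^{-1}$ in these matrices. The entries $(1,1)$ and $(1,2)$ of $MQ_a=\omega(Q_a)M$ give
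$$P_++P_-=t_a\equiv(q-q^{-1})s_a,\qquad M_{22}=1.$$
Suppose $r\ge2$. If $s_i=0$, the entry $(1,3)$ of the equation for $Q_b$ gives $P_+=0$, and so $P_-=0$. If $s_i\ne0$, then $t_a=\sigma_a(q^{1/2}+q^{-1/2})$, and the two equations give
$$M_{13}=\sigma_bq^{-1/2}P_+,\quad M_{31}=\sigma_bq^{1/2}P_-,\quad M_{23}=\sigma_a\sigma_bP_+,\quad M_{32}=\sigma_a\sigma_bP_-.\tag{3.7}$$

Now consider $V_a(\theta+i\tau)\otimes V_a(\theta-i\tau)$ for any $r$, and put $x=e^{\pi(\theta-i\pi/2)/\xi}$. The two solitons have $\zeta=q^2x$ and $\zeta=x$, and $Z=x^2$. A tilde will mark functions evaluated at $q^2x$. Up to a scalar, $\mathcal K$ compresses to $L=(1\otimes M)T(\tilde M\otimes1)$. From (3.5),
$$\langle v_1v_m|L|v_jv_l\rangle=\begin{cases}\tilde M_{1j}M_{m1},&l=1,\\ w_1\tilde M_{1j}M_{ml}+w_2\,q^{1-l}\tilde M_{lj}M_{m1},&l>1.\end{cases}\tag{3.8}$$

Since $\mathcal K$ preserves submodules, $\langle v_1v_1|L|\chi_{jl}\rangle=0$. For $\chi_{12}$ this reads $w_1P_++w_2q^{-1}\tilde P_--q\tilde P_+=0$. In terms of $p(\zeta)=(1-\zeta^2)P_+(\zeta)$ it becomes
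$$q\,p(x)-q^{-1}p(q^2x)=(q-q^{-1})t_a .$$
All Taylor coefficients of $p$ beyond the linear one must vanish. So, for some constant $t_a'$,
$$P_+=\frac{t_a+t_a'\zeta}{1-\zeta^2},\qquad P_-=-\frac{\zeta(t_a'+t_a\zeta)}{1-\zeta^2}.\tag{3.9}$$
For $r=1$ the equation for $Q_0$ gives $t'_1=\pm(q-q^{-1})s_0$, the sign depending on the normalization of $V_1$.

By (3.8), $\langle v_1v_m|L|\chi_{1l}\rangle$ equals $w_1M_{ml}$ plus an $m$-independent multiple of $M_{m1}$. It vanishes for $m=1$. Therefore
$$\langle v_1v_m|L|\chi_{1l}\rangle=w_1(M_{ml}-M_{m1}M_{1l}).\tag{3.10}$$

It remains to find $t'_a$ when $r\ge2$ and $s_i\ne0$. By (3.7) and (3.8), the condition for $\chi_{23}$ is
$$(1-x^2)P_+\tilde P_+=t_a(\tilde P_+-q^{-2}\tilde P_-).$$
Inserting (3.9) reduces it to $t_a'^{\,2}=t_a^2$.

On the face of $\bigotimes_{c\sim a}V_c(\theta)$, Step 2 and (F3) show that $\mathcal K$ compresses to a multiple of the corner of $\hat K_b$, evaluated at $\zeta=-qx$. So (3.10) with $m=2$ gives the entry $P_+$ for the node $b$:
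$$P_+^{(b)}(-qx)=\frac{M_{23}-P_-M_{13}}{1-P_+P_-}=\sigma_a\sigma_b\,(t_a-q\,t'_ax)+O(x^2).$$
Hence $t'_b/t_b=t'_a/t_a$. The diagram is connected, so $t'_a=\varepsilon t_a$ with one sign $\varepsilon$ for all nodes. Reversing $s_0$ is equivalent to $z\to-z$, which reverses $\varepsilon$.

In every case (3.9) now gives a determinant that is independent of $a$:
$$D(x)\equiv1-P_+P_-=\frac{\prod_{j=1,2}\big(1+2x\cos(\pi y_j/\xi)+x^2\big)}{(1-x^2)^2},\tag{3.11}$$
where
$$2\cos\frac{\pi y_1}\xi+2\cos\frac{\pi y_2}\xi=t_at'_a,\qquad 4\cos\frac{\pi y_1}\xi\cos\frac{\pi y_2}\xi=t_a^2+t_a'^{\,2}-4.\tag{3.12}$$
For $r\ge2$ these equations are solved by (3.3). Other solutions change $\kappa_a$ by a CDD factor.

**Step 4. The difference equation.** By (3.10), the diagonal element of $L$ on $\chi_{12}$ is $w_1D$. Comparing with the top element of $\mathcal K$ on $\bigotimes_{b\sim a}V_b(\theta)$, we obtain
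$$\frac{\kappa^0_a(\theta+i\tau)\,\kappa^0_a(\theta-i\tau)}{S^0_{aa}(2\theta-i\pi)}\;w_1D=\frac{\prod_{b\sim a}\kappa^0_b(\theta)}{\prod_{b<c}S^0_{bc}(2\theta-i\pi)}.\tag{3.13}$$
Here and below, $b<c$ runs over pairs of neighbours of $a$.

The functions $\kappa_a$ and $S_{ab}$ satisfy the same equation. Indeed, as functions of $\theta-i\pi/2$, (2.5) gives $w_1=\{e^{-\tau k/2}g(k/2)\}$ and $D=\{d\}$. So it suffices to show that
$$\sum_bC_{ab}(k)\psi_b(k)=g(\tfrac k2)\Big(G_{aa}(\tfrac k2)-\sum_{b<c}G_{bc}(\tfrac k2)-e^{-\tau k/2}\Big)-d(k).$$
This follows from $\sum_bC_{ab}Y_b=1$ and the identity
$$\tfrac12\sum_bC_{ab}(k)\,G_{bb}(\tfrac k2)=\cosh\tfrac{\tau k}2-G_{aa}(\tfrac k2)+\sum_{b<c}G_{bc}(\tfrac k2).\tag{3.14}$$
The identity is the $(a,a)$ entry of $IG(\frac k2)I=A^2G(\frac k2)-A-I$, where $A=2\cosh\frac{\tau k}2$.

**Step 5. Conditions 2 and 3.** Consider pairs $(f:f^0)$ of a nonzero meromorphic function of $\theta$ and a nonzero Laurent series in $z$. Identify pairs that differ by a common rational function of $z$. The classes form an abelian group, on which shifts of $\theta$ and the map $\theta\to2\theta$ act.

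Put $\mathbf S_{ab}=(S_{ab}:S^0_{ab})$ and $\boldsymbol\kappa_a=(\kappa_a:\kappa_a^0)$. These classes obey (3.6) and (3.13) with the rational factors deleted.

By (3.6), the product of the $\mathbf S$ between a fixed soliton and the members of an integral chain depends only on the equivalence class of the chain. By (F1) and (F2), the chain $(\bar a,i\pi),(a,0)$ is equivalent to the empty one. Hence $\mathbf S_{\bar ab}(\theta)=\mathbf S_{ab}(\theta-i\pi)^{-1}$. In particular, the physical counterpart of $\mathcal R^\omega$ has top element $1/S_{ab}(\theta_1+\theta_2-i\pi)$.

For any chain, $K_X$ and $\mathcal K_X$ are scalar multiples of one rational matrix. The class of the two scalars is
$$\Pi_X=\prod_j\boldsymbol\kappa_{a_j}(\theta+\theta_j)\prod_{j<l}\mathbf S_{a_ja_l}(2\theta+\theta_j+\theta_l-i\pi)^{-1}.$$
It does not depend on the order of the solitons. It is also invariant under the move in (F2), by (3.13) for the solitons that take part and by (3.6) for the others. Solitons added to two equivalent chains contribute equal factors to both. Thus equivalent chains have the same $\Pi$.

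When $\Pi_X=\Pi_{X'}$, the rational matrices can be normalized so that the two pairs of scalars coincide. Then $f\mathcal K_X=\mathcal K_{X'}f$ is an identity between rational matrices, and it implies $fK_X=K_{X'}f$. By (F2) this proves condition 3. Independence of the order proves condition 2.

**Step 6. Unitarity.** We have $\kappa_{\bar a}=\kappa_a$ and $\kappa_a(\theta)\kappa_a(-\theta)=\{\Phi\}$, with
$$\Phi=2\cosh\tfrac{\pi k}2\,Y_a\Big(g(\tfrac k2)\sinh\tfrac{\tau k}2-d\Big)-\sinh\tfrac{\pi k}2\,g(\tfrac k2)\,G_{aa}(\tfrac k2).$$
By (2.3), $\cosh\frac{\pi k}2\,Y_a(k)$ and $\sinh\frac{\pi k}2\,G_{aa}(\frac k2)$ are exponential polynomials. So $2\Phi\sinh\xi k$ is a finite sum $\sum_jm_je^{\gamma_jk}$. Since $\Phi(0)=0$, we have $\sum m_j=\sum m_j\gamma_j=0$. Therefore
$$\kappa_a(\theta)\kappa_a(-\theta)=\prod_j\big(1+ze^{-i\pi\gamma_j/\xi}\big)^{m_j}.\tag{3.15}$$

The product $U_a=K_{\bar a}(-\theta)K_a(\theta)$ commutes with the charges. By Step 1 and (3.15), it is a scalar rational function of $z$.

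Reflect the pair $V_a(\theta+i\pi)\otimes V_{\bar a}(\theta)$ twice. By bulk unitarity the result is $U_a(\theta+i\pi)U_{\bar a}(\theta)$. By condition 3 both reflections fix the invariant vector, so this product equals 1. Thus $U_a$ has period $2\pi i$. This shift multiplies $z$ by $q^{2h}$, which has infinite order, so $U_a$ is constant.

To find the constant, take the diagonal element of $K_{\bar a}(-\theta)=U_aK_a(\theta)^{-1}$ on the lowest weight vector of $V_a$. It equates (3.15) with $U_a$ times the same element of $\hat K_a^{-1}$. At $z=0$ the matrix $\hat K_a$ is triangular with diagonal $q^{((\varpi_a,\varpi_a)-(\mu,\mu))/2}$, so that element equals 1. So does (3.15). Hence $U_a=1$.

Finally, Step 1 shows that any other solution has the form $f_aK_a$. By (F1) and (F2), conditions 3 and 4 for it are equivalent to (3.4). This completes the proof.

## 4. Bound State Boundary S-matrix

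The breather $B^{(a)}_n$, with $1\le n<h\lambda/2$, has mass $2M_a\sin n\xi$, where $M_a$ is the soliton mass. It is the invariant vector $f^{(a,n)}$ in
$$V_a(\theta_+)\otimes V_{\bar a}(\theta_-),\qquad \theta_\pm=\theta\pm i(\pi/2-n\xi)$$
(see [19]). Its reflection amplitude is defined by the bootstrap equation
$$K_{(a,\theta_+)(\bar a,\theta_-)}\,f^{(a,n)}=R_B^{(a,n)}\,f^{(a,n)}.\tag{4.1}$$
Put $u=-i\theta$ and $[x]=\sin\frac{u+x}2\big/\sin\frac{u-x}2$.

**For the soliton boundary S-matrix (3.1), equation (4.1) holds with**
$$R_B^{(a,n)}(u)=R_0^{(a,n)}(u)\,R_1^{(a,n)}(y_1,u)\,R_1^{(a,n)}(y_2,u),\tag{4.2}$$
$$R_0^{(a,n)}=\prod_{l=0}^{n-1}\prod_{m=0}^{h-1}\Big([m\tau+l\xi]\,[(m+1)\tau-l\xi]\Big)^{\nu^+_a(m)}\Big([m\tau-(l+1)\xi]\,[(m+1)\tau+(l+1)\xi]\Big)^{\nu^-_a(m)},\tag{4.3}$$
$$R_1^{(a,n)}(y,u)=\prod_{l=1}^{n}\prod_{m=1}^{h-1}\left(\frac{\cos\big(y+(n+1-2l)\xi\big)-\cos(u-m\tau)}{\cos\big(y+(n+1-2l)\xi\big)-\cos(u+m\tau)}\right)^{N_a(m)}.\tag{4.4}$$
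The exponents are the integers (2.4).

To derive this, note that the matrix in (4.1) is
$$\kappa_a(\theta_+)\kappa_a(\theta_-)/S_{a\bar a}(\theta_++\theta_--i\pi)$$
times a rational function of the two spectral parameters. Shift $\theta_+$ by $2in\xi$. This changes neither the rational function nor the module. It makes the rapidity difference $i\pi$, and there condition 3 says that $f^{(a,n)}$ is fixed. So (4.1) holds with
$$R_B^{(a,n)}=\frac{\kappa_a(\theta_+)}{\kappa_a(\theta_++2in\xi)}\;\frac{S_{a\bar a}(2\theta+2in\xi-i\pi)}{S_{a\bar a}(2\theta-i\pi)}.\tag{4.5}$$
A CDD factor (3.4) multiplies this by $f_a(\theta_+)/f_a(\theta_++2in\xi)$. The same shift, applied to any soliton fusing, gives the reflection matrices of the excited solitons.

The kernel of (4.5) is
$$2\sinh(n\xi k)\,\psi_a+(e^{-n\xi k}-1)\,g(\tfrac k2)\,e^{\pi k/2}G_{a\bar a}(\tfrac k2).$$
By (2.3), $e^{\pi k/2}G_{a\bar a}(\frac k2)+G_{aa}(\frac k2)$ is an exponential polynomial with integer coefficients. So is $(e^{-n\xi k}-1)g(\frac k2)$, which also vanishes at $k=0$. Their product contributes the factor 1. Hence $R_B^{(a,n)}=\{\rho\}$, with
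$$\rho=\frac{\sinh n\xi k}{\sinh\xi k}\,W(k)\,Y_a(k)-2\sinh^2\tfrac{n\xi k}2\;g(\tfrac k2)\,G_{aa}(\tfrac k2),\tag{4.6}$$
$$W=1+\cosh\xi k+\cosh\tau k+\cosh(\tau+\xi)k-2\cosh y_1k-2\cosh y_2k .$$

Put $\Lambda_\pm=2\cosh\frac{\tau k}2\,Y_a(k)\pm G_{aa}(\frac k2)$. Taking differences in $n$ shows that the $y$-independent part of (4.6) equals
$$\sum_{l=0}^{n-1}\Big(\Lambda_+\cosh\big(\tfrac\tau2-l\xi\big)k+\Lambda_-\cosh\big(\tfrac\tau2+(l+1)\xi\big)k\Big).$$
From (2.3) and (2.4),
$$Y_a=\sum_{m=1}^{h-1}N_a(m)\frac{\sinh(\pi-m\tau)k}{\sinh\pi k},\qquad \Lambda_\pm=2\sum_{m=0}^{h-1}\nu_a^\pm(m)\frac{\sinh\big(\pi-(m+\frac12)\tau\big)k}{\sinh\pi k}.$$
Finally, (2.5) gives $\{\sinh(\pi-x)k/\sinh\pi k\}=-[x]$. The blocks occur in pairs, so the signs cancel, and (4.2)–(4.4) follow.

These amplitudes satisfy the bootstrap conditions among themselves. Unitarity, $R_B(u)R_B(-u)=1$, holds because $\rho$ is even. The shift argument, applied twice in the bulk, gives the $B_n^{(a)}B_n^{(b)}$ amplitude $\Sigma_{ab}=\{-4\sinh^2(n\xi k)\,gG_{ab}\}$. It obeys (3.6) without the rational factor. Moreover
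$$R_B^{(a,n)}(u+\tau)\,R_B^{(a,n)}(u-\tau)\,\Sigma_{aa}(2\theta)=\prod_{b\sim a}R_B^{(b,n)}(u)\prod_{b<c}\Sigma_{bc}(2\theta),$$
because by (3.14) the two kernels differ by an exponential polynomial that vanishes at $k=0$. The argument of Step 5 then yields cross-unitarity and the equations for all fusings $B_n^{(a)}B_n^{(b)}\to B_n^{(c)}$.

We close with the special cases.

**a) The sine-Gordon model.** For $A_1$ we have $\tau=\pi/2$ and $\xi=\pi/2\lambda$. The nonzero exponents are $N(1)=\nu^+(0)=\nu^-(1)=1$. Then (4.3) becomes
$$[\tfrac\pi2]\,[\pi+n\xi]\,[\tfrac\pi2-n\xi]\prod_{l=1}^{n-1}[l\xi]\,[\pi+l\xi]\,[\tfrac\pi2-l\xi]^2 .$$
This is the factor $R_0^{(n)}$ of [1], including its sign. With $y_1=\eta/\lambda$ and $y_2=i\vartheta/\lambda$, (4.4) gives the factors $S^{(n)}(\eta,u)$ and $S^{(n)}(i\vartheta,u)$ of [1], for even and odd $n$ at once.

**b) Diagonal reflection, $s_i=0$.** For the lowest breathers,
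$$R_B^{(a,1)}=\prod_{m=0}^{h-1}\left(\frac{[m\tau]}{[(m+1)\tau+\xi]}\right)^{\nu^+_a(m)-N_a(m)}\left(\frac{[m\tau-\xi]}{[(m+1)\tau]}\right)^{\nu^-_a(m)-N_a(m)}.\tag{4.7}$$
These breathers continue to the particles of the real coupling model, whose usual coupling parameter is $B=-2/\lambda$. For $A_r$, (4.7) equals
$$\prod_{j=1}^a[(j-1)\tau]\,[j\tau-\pi]\,[-j\tau-\xi]\,[\xi-\pi-(j-1)\tau].$$
This is eq. (3.16) of [7], the amplitude for the $(+\cdots+)$ boundary condition. For the lightest breather of $E_8$, with $\tau=\pi/30$, it gives
$$\frac{[5\tau][9\tau][15\tau]\;[15\tau-\xi][21\tau+\xi][25\tau+\xi][30\tau+\xi]}{[16\tau][20\tau][24\tau][29\tau]\;[14\tau-\xi][\tau+\xi][6\tau+\xi][10\tau+\xi]}.$$

An independent check outside type $A$ is provided by an end node of $D_4$. As $\xi\to0$, (4.7) tends to
$$\frac{(\sin u-1)(\sin u-\frac12)(\sin u+\frac{\sqrt3}2)}{(\sin u+1)(\sin u+\frac12)(\sin u-\frac{\sqrt3}2)}.\tag{4.8}$$
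Consider the classical model on $x<0$ with bulk potential $\sum n_ie^{\alpha_i\cdot\phi}$ and boundary potential $2\sum\sqrt{n_i}\,e^{\alpha_i\cdot\phi/2}$. It has a static solution with $\alpha_i\cdot\phi=f$ at the four end nodes, where
$$e^f=1-\tfrac32\cosh^{-2}\gamma(x-x_0),\qquad \gamma=\sqrt{3/2},\qquad e^{f(0)}=\tfrac89,\qquad x_0>0.$$
The light fluctuations obey $-\varphi''+2e^f\varphi=2\cosh^2\theta\,\varphi$, with $\varphi'=-e^{f/2}\varphi$ at $x=0$. The solutions are $e^{ipx}(ip-\gamma\tanh\gamma(x-x_0))$ with $p=\pm\sqrt2\sinh\theta$. Imposing the boundary condition gives exactly the reflection factor (4.8).

**c) Non-diagonal reflection, $\varepsilon=+1$.** For $r=1$ the values $(0,\tau+\xi)$ are those of the free boundary condition in [1]. For every algebra, (4.6) vanishes as $\xi\to0$. So $R_B^{(a,n)}\to1$, as expected for the Neumann condition.

The weak-strong duality $B\to2-B$ is the map $\xi\to-\tau-\xi$. For $n=1$ it leaves (4.3) unchanged and exchanges the parameters of cases b) and c), up to signs that do not matter. The two sets of amplitudes are therefore dual for every simply-laced algebra. This duality was derived from solitons for $A_2$ in [6] and was conjectured more generally in [7,11]. Here each side comes from its own soliton reflection matrix.

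For $n=1$, the ratio of (4.2) to the solution $\tilde R_a$ of [12] has the kernel $2(1+\cosh\tau k-\cosh y_1k-\cosh y_2k)Y_a$. In cases b) and c) this ratio is the product over $b$ of the bulk particle amplitudes of $a$ with $b$, at coupling $1-B/2$ and $B/2$ respectively. These two amplitudes thus belong to the family of diagonal solutions described in [12], and what is new for them is the derivation from solitons. We have not compared them block by block with the $D$ and $E$ conjectures of [11].

**d) Non-diagonal reflection, $\varepsilon=-1$.** This third solution, known for $A_2$ from [6], exists for every simply-laced algebra. Its breather amplitudes also tend to 1 as $\xi\to0$, but they differ from those of case c) at finite coupling. We have not identified a boundary potential for it.
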